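# Compact groups in the Hamiltonian groups of their coadjoint orbits: injectivity and exact Hofer min-max values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a coadjoint orbit on which a compact connected semisimple group $G$ acts with finite kernel. We prove that $\pi_*(G)\otimes\mathbb Q\to\pi_*(\mathrm{Ham}(M))\otimes\mathbb Q$ is injective. This remains true for the monoid of self-homotopy equivalences of $M$, and a cohomological version holds modulo every prime not dividing the order of the Weyl group. We then compute the min-max value of the positive Hofer length on $\Omega\mathrm{Ham}(M)$ for every rational homology class coming from $\Omega G$. The orbit need not be generic or monotone.

## 1. Introduction

Let $G$ be a compact connected semisimple Lie group with maximal torus $T$, Weyl group $W$ and unit lattice $\Lambda=\ker(\exp|_{\mathfrak t})$. Identify $\mathfrak g$ with $\mathfrak g^*$ by an invariant inner product. Fix a dominant $\lambda\in\mathfrak t$ with centralizer $L$, and let $M=G\lambda=G/L$ carry its Kirillov–Kostant–Souriau form $\omega$.

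Unless stated otherwise, **$\lambda$ has a nonzero component in every simple ideal of $\mathfrak g$**. This only discards the simple factors that act trivially on $M$.

Put $\mathcal H=\mathrm{Ham}(M,\omega)$, and let $\iota:\Omega G\to\Omega\mathcal H$ be the map of smooth based loop spaces. The positive Hofer length of a loop $\phi$ with mean-zero Hamiltonian $H_t$ is
$$L^+(\phi)=\int_0^1\max_M H_t\,dt .$$
For $0\ne\xi\in H_k(\Omega\mathcal H;\mathbb Q)$, let $c^+(\xi)$ be the infimum, over singular cycles representing $\xi$, of the maximum of $L^+$ on the support of the cycle.

Bott and Samelson constructed a basis $\{x_q\}_{q\in\Lambda}$ of $H_*(\Omega G;\mathbb Z)$; see [BS] and [C1, §5.3]. The class $x_q$ is represented by a connected cycle $BS_q$ of broken geodesics whose velocities lie in the adjoint orbit of $q$. We reparametrize these loops to make them smooth. On $BS_q$ the function $L^+$ is constant, with value
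$$C_q=\max_M\langle q,\cdot\rangle=\max_{w\in W}\langle q,w\lambda\rangle .$$

### Previous results

Injectivity of $\pi_*(G)\otimes\mathbb Q\to\pi_*(\mathcal H)\otimes\mathbb Q$ was known in these cases:

* projective spaces (Reznikov [Re]) and all orbits of $SU(n)$ (Kędra–McDuff [KM]);
* $G/T$ (Notbohm–Smith; see [Ku, §1]);
* orbits whose rational cohomology has one generator (Kuribayashi [Ku]);
* generic orbits (Gal–Kędra–Tralle [GKT], Kędra [K]).

For an arbitrary orbit, injectivity was known on $\pi_3$ [KM, K] and on classes satisfying a criterion of Kuribayashi [Ku, Theorem 1.2]. For monotone orbits, Chow [C1, Theorem 1.1] proved that the kernel has dimension at most $\operatorname{rank}L/Z(L)$.

Savelyev [S1, S2] introduced the min-max problem for $L^+$ and solved it for certain classes when $M=G/T$. Chow [C1, Theorem 1.3] proved $c^+(\iota_*x_q)=C_q$ when $M$ is monotone and $q$ is a *Peterson element*. The dominant conjugate $q^+$ of such an element satisfies $\alpha(q^+)\in\{0,1\}$ for every positive root $\alpha$ of $L$. So Peterson elements have density zero in $\Lambda$ unless $L=T$. Chow's proof uses the Savelyev–Seidel homomorphism, which annihilates the affine Schubert classes of all other elements [C2].

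### New results

Let $\mathcal A$ be the identity component of the monoid of self-homotopy equivalences of $M$. Let $M\to M_{\mathcal A}\to B\mathcal A$ be the universal fibration. Its pullback to $BG$ is $M\to BL\to BG$.

**Theorem A.** *Let $\Bbbk=\mathbb Q$, or $\Bbbk=\mathbb F_p$ with $p\nmid|W|$. Then the maps*
$$H^*(B\mathcal A;\Bbbk)\to H^*(BG;\Bbbk),\qquad H^*(M_{\mathcal A};\Bbbk)\to H^*(BL;\Bbbk)$$
*are surjective, and $\pi_*(G)\otimes\mathbb Q\to\pi_*(\mathcal A)\otimes\mathbb Q$ is injective. The same holds with $\mathcal A$ replaced by $\mathrm{Homeo}_0(M)$, $\mathrm{Diff}_0(M)$ or $\mathcal H$.*

For unrestricted $\lambda$, let $G'$ be the product of the simple factors acting trivially on $M$. Theorem A for $G/G'$ shows that the kernel estimated by Chow is exactly $\pi_*(G')\otimes\mathbb Q$.

**Theorem B.** *Let $x=\sum_q a_qx_q$ be any nonzero class in $H_k(\Omega G;\mathbb Q)$. Then $\iota_*x\neq0$ and*
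$$c^+(\iota_*x)=\max\{C_q: a_q\ne0\}.$$
*The infimum is attained by $\sum a_q\,BS_q$. In particular, every Bott–Samelson cycle is a minimizer.*

The formula also holds for integral classes and integral cycles, since the minimizer is then integral.

For example, let $G=SU(n)$ and $M=\mathbb{CP}^{n-1}$, normalized so that $C_q=\max_i q_i$. For an integer $c\geq0$, the classes from $\Omega G$ that can be represented in $\{L^+\le c\}$ form a space of dimension exactly $\binom{nc+n-1}{n-1}$. Only $O(c)$ of its basis elements are Peterson elements.

Theorem A follows from a trace argument, an algebraic variant of the fibre integration used in [KM]. It implies that all rational characteristic classes of $L$ extend to Hamiltonian $M$-bundles. We use them as insertions in parametrized Gromov–Witten invariants. The Atiyah–Bott stratifications for $G$ and $L$ then show that these invariants detect every class at the correct length.

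## 2. Proof of Theorem A

Cohomology in this section has coefficients in $\Bbbk$. Put $V=H^2(BT)$ and $S=H^*(BT)=\operatorname{Sym}V$, graded by polynomial degree. Since $|W|$ is invertible in $\Bbbk$, Borel's theorem gives
$$H^*(BG)=S^W,\qquad H^*(BL)=S^{W_L},$$
where $W_L$ is the Weyl group of $L$.

**Lemma 1.** *The group $W$ acts faithfully on $V$, we have $V^W=0$, and the $W$-translates of $V^{W_L}$ span $V$.*

*Proof.* Over $\mathbb Q$, the space $V$ is the sum of the reflection representations $V_i$ of the simple factors. These are nontrivial and absolutely irreducible. Each component of $\lambda$ is nonzero and $W_L$-fixed, so $V_i^{W_L}\neq0$. Its translates therefore span $V_i$.

For $p\nmid|W|$, representations over $\mathbb F_p$ are semisimple. Reduction modulo $p$ preserves absolute irreducibility and the dimension of the invariants of each subgroup [Se, §15.5]. So all three assertions persist. ∎

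We use the following theorem of Shiga and Tezuka [ST]. *Consider an orientable fibration with fibre $G/U$, where $U$ is a closed connected subgroup of maximal rank. Restriction from the total space to the fibre is surjective on rational cohomology, and on mod $p$ cohomology if $p\nmid|W|$.*

This applies to $M_{\mathcal A}\to B\mathcal A$, whose base is simply connected. By Leray–Hirsch, $H^*(M_{\mathcal A})$ is free over $H^*(B\mathcal A)$ on finitely many homogeneous classes of even degree. Their images $e_i\in S^{W_L}$ form a basis over $S^W$.

Let $R\subset S^W$ and $R'\subset S^{W_L}$ be the images of $H^*(B\mathcal A)$ and $H^*(M_{\mathcal A})$. Then
$$R'=\bigoplus_i R\,e_i,\qquad S^{W_L}=\bigoplus_i S^We_i. \tag{1}$$
Since $R'$ is a ring, the matrix of multiplication by $f\in R'$ in this basis has entries in $R$. Its trace is the field trace from $\operatorname{Frac}(S)^{W_L}$ to $\operatorname{Frac}(S)^W$. Hence
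$$\operatorname{tr}(f)=\sum_{w\in W/W_L}wf\ \in R\qquad\text{for all }f\in R'. \tag{2}$$

We prove $R_d=S^W_d$ by induction on $d$. The case $d=0$ is clear, and $S_1^W=0$. Let $d\ge2$. By (1) and the induction hypothesis, $R'$ contains every element of $S^{W_L}$ of degree less than $d$.

Write $\Sigma(f)=\sum_{w\in W}wf$. Take $v\in V^{W_L}$ and $h\in S_{d-1}$. Both $v$ and $h'=\sum_{w\in W_L}wh$ lie in $R'$, so (2) gives
$$\Sigma(vh)=\operatorname{tr}(vh')\in R .$$
Since $h$ is arbitrary, also $\Sigma((wv)h)=\Sigma(v\cdot w^{-1}h)\in R$ for every $w\in W$. By Lemma 1 the products $(wv)h$ span $S_d$. Thus $S_d^W=\Sigma(S_d)\subset R$, completing the induction.

So $R=S^W$, and (1) gives $R'=S^{W_L}$.

Dually, $H_*(BG;\mathbb Q)\to H_*(B\mathcal A;\mathbb Q)$ is injective. The rational Hurewicz map of $BG$ is injective, because $BG$ is rationally a product of Eilenberg–MacLane spaces. This proves the assertion on homotopy groups. The remaining statements follow from the factorization
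$$G\to\mathcal H\to\mathrm{Diff}_0(M)\to\mathrm{Homeo}_0(M)\to\mathcal A.\qquad∎$$

From now on, singular homology and cohomology have rational coefficients.

## 3. Holomorphic sections and Hofer length

Our convention is $\omega(X_H,\cdot)=dH$. The sign of $\omega$ is chosen so that $\langle\xi,\cdot\rangle$ generates the action of $\exp(t\xi)$.

Write $S^2=\mathbb C\cup\{\infty\}$ and $z=e^{2\pi(s+it)}$. A loop $\phi\in\Omega\mathcal H$ defines a bundle $X_\phi\to S^2$, obtained by gluing $\mathbb C\times M$ to $(S^2\setminus0)\times M$ via $(z,y)\mapsto(z,\phi_t(y))$. These bundles assemble into a bundle $\mathcal X\to\Omega\mathcal H\times S^2$.

Fix a smooth nonincreasing function $\chi(s)$ equal to $1$ for $s\ll0$ and to $0$ for $s\gg0$. In the chart at infinity put
$$\tau=\omega+d(\chi H_t\,dt).$$
This extends to a closed form on $X_\phi$. It represents the coupling class, the unique extension of $[\omega]$ whose top power vanishes. We write $\tau(u)=\int u^*\tau$.

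Call an almost complex structure on $X_\phi$ *admissible* if the projection to $S^2$ is holomorphic and the restriction to each fibre is $\omega$-compatible. Call it *standard* if it also preserves the $\tau$-orthogonal complement of the fibres. That complement is spanned by $\partial_s$ and $\partial_t+\chi X_{H_t}$.

For a standard structure, holomorphic sections satisfy $\partial_su+J(\partial_tu-\chi X_{H_t})=0$. This gives the usual energy estimate (cf. [MT1, S1]):
$$\tau(u)=\int\Big(|\partial_su|^2+\chi'(s)H_t(u)\Big)\,ds\,dt\ \ge\ -L^+(\phi). \tag{3}$$

### Parametrized Gromov–Witten invariants

Let $\phi:\Gamma\to\Omega\mathcal H$ be a smooth family over a closed oriented manifold. Let $J=(J_b)_{b\in\Gamma}$ be a smooth family of admissible structures. Adding a large multiple of an area form on $S^2$ to $\tau$ gives symplectic forms taming the $J_b$. By Moser's theorem, the manifolds $X_{\phi(b)}$ then form a symplectic fibre bundle over each component of $\Gamma$.

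Let $\overline{\mathcal M}_m(\phi,J,c)$ be the space of pairs $(b,u)$, where $u$ is an $m$-pointed genus-zero stable map to $(X_{\phi(b)},J_b)$ of degree one over $S^2$, with $\tau(u)=-c$. Such a map consists of one section and some spheres in fibres. Each nonconstant sphere in a fibre has positive $\tau$-area.

We use the parametrized invariants of Lê and Ono [LO, §3], which are based on [FO] and allow arbitrary closed symplectic fibres. The space $\overline{\mathcal M}_m(\phi,J,c)$ is compact and has an oriented Kuranishi structure. For $a_1,\dots,a_m\in H^*(\mathcal X)$ one obtains
$$GW_c(\phi;a_1,\dots,a_m)=\int_{[\overline{\mathcal M}_m(\phi,J,c)]^{\rm vir}}\prod_i\mathrm{ev}_i^*a_i\in\mathbb Q ,$$
summed over the finitely many curve classes that occur. We need only two standard properties of this construction.

**(GW1) Bordism invariance.** The number is independent of $J$, additive under disjoint union, and invariant under oriented bordism of $\phi$. This is cobordism invariance of the virtual class, applied to the moduli space over the bordism.

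**(GW2) The regular case.** Suppose $N=\overline{\mathcal M}_0(\phi,J,c)$ consists of smooth sections. Suppose also that the linearized Cauchy–Riemann operator, including variations of $b$, is surjective at each of them. Then $N$ is a closed manifold, oriented by $T\Gamma$ and the complex orientation of the index, and
$$GW_c(\phi;a_1,\dots,a_m)=\int_{N\times(S^2)^m}\prod_i\mathrm{ev}_i^*a_i .$$
Indeed, the pointed moduli space is then regular and maps with degree one to $N\times(S^2)^m$. In particular, the invariant vanishes if $N$ is empty.

By Serre's theorem, rational framed bordism is naturally isomorphic to rational homology. Using stably framed manifolds $\Gamma$, we may therefore regard $GW_c(\,\cdot\,;a_1,\dots,a_m)$ as a linear functional on $H_k(\Omega\mathcal H)$.

**Lemma 2.** *If $GW_c(\xi;a_1,\dots,a_m)\ne0$, then $c^+(\xi)\ge c$.*

*Proof.* Otherwise $\xi$ comes from the open set $\{L^+<c\}$. A nonzero multiple of $\xi$ is then represented by a smooth, stably framed family in that set. Choose standard structures. By (3), every stable map of degree one over $S^2$ has $\tau>-c$. The moduli space is empty, so the invariant vanishes. ∎

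## 4. Holomorphic bundles on the sphere

Normalize roots by $[\xi,e_\alpha]=2\pi i\,\alpha(\xi)e_\alpha$. For $\xi\in\mathfrak t$, let $P_\xi\subset G_{\mathbb C}$ be the parabolic subgroup with Lie algebra
$$\mathfrak p_\xi=\mathfrak t_{\mathbb C}\oplus\bigoplus_{\alpha(\xi)\le0}\mathfrak g_\alpha .$$
With our conventions, the invariant $\omega$-compatible complex structure on $M$ is that of $G_{\mathbb C}/P_\lambda$.

### 4.1. The stratification

Let $K$ be $G$ or $L$, and write $K_\mu$ for the centralizer of $\mu$ in $K$. Let $\mathcal B_K$ be the space of isomorphism classes of principal $K$-bundles on $S^2$ with a connection and a frame at $\infty$. It is the disjoint union, over topological types, of the spaces of connections modulo based gauge transformations. The usual Sobolev completions do not affect the homotopy statements below [AB, §14].

Parallel transport along meridians gives a weak equivalence $\mathcal B_K\to\Omega K$. It identifies the universal bundle with the bundle obtained by clutching. We use it to identify the homology of these two spaces.

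A connection defines a holomorphic structure on the complexified bundle. For $\mu\in\Lambda$, let $E_\mu$ be the holomorphic $K_{\mathbb C}$-bundle with transition function $z^\mu$ from the chart at $0$ to the chart at $\infty$. Then
$$\operatorname{ad}E_\mu=(\mathfrak t_{\mathbb C}\otimes\mathcal O)\oplus\bigoplus_{\alpha}\mathcal O(-\alpha(\mu)), \tag{4}$$
where $\alpha$ runs over the roots of $K$. We use the following classical facts.

**(S1)** Every holomorphic $K_{\mathbb C}$-bundle on $S^2$ is isomorphic to $E_\mu$ for a unique $K$-dominant $\mu\in\Lambda$, called its *type* [Gr]. Evaluation at $\infty$ maps $\operatorname{Aut}E_\mu$ onto $K_{\mathbb C}\cap P_\mu$, with unipotent kernel [Ra].

**(S2)** The bundles of type $\mu$ form a locally closed submanifold $\mathcal B_{K,\mu}\subset\mathcal B_K$. Its normal space at $E$ is the complex vector space $H^1(\operatorname{ad}E)$. The stratification is locally finite. The closure of $\mathcal B_{K,\mu}$ meets $\mathcal B_{K,\nu}$ only if $\mu$ lies in the convex hull of $W_K\nu$ [AB, §§7, 10, 14].

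For $E\in\mathcal B_{K,\mu}$, choose an isomorphism $\psi:E_\mu\to E$. In the given frames, its value at infinity is an element $\psi_\infty\in K_{\mathbb C}$. By (S1), its coset defines a map
$$e_K:\mathcal B_{K,\mu}\to K_{\mathbb C}/(K_{\mathbb C}\cap P_\mu)=K/K_\mu .$$

This map is a weak equivalence. Indeed, the stratum is $\mathcal G_0\backslash\mathcal G_{\mathbb C}/\operatorname{Aut}E_\mu$, where $\mathcal G_0$ is the based unitary gauge group and $\mathcal G_{\mathbb C}$ is the complex gauge group. Evaluation $\mathcal G_0\backslash\mathcal G_{\mathbb C}\to K_{\mathbb C}$ is an equivalence by polar decomposition. The group $\operatorname{Aut}E_\mu$ acts freely on $\mathcal G_0\backslash\mathcal G_{\mathbb C}$, and its map to $K_{\mathbb C}\cap P_\mu$ is an equivalence by (S1).

### 4.2. A filtration of $H_*(\Omega G)$

Our assumption on $\lambda$ gives $\langle\mu,\lambda\rangle\ge\varepsilon|\mu|$ on the dominant cone, for some $\varepsilon>0$. We can therefore list the dominant elements of $\Lambda$ as $\mu_0=0,\mu_1,\dots$, in lexicographically nondecreasing order of
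$$\big(\langle\mu,\lambda\rangle,\ |\mu|\big).$$
If $\mu\neq\nu$ are dominant and $\mu\in\operatorname{conv}(W\nu)$, then $\langle\mu,\lambda\rangle\le\langle\nu,\lambda\rangle$ and $|\mu|<|\nu|$. By (S2), the set
$$U_j=\bigcup_{i\le j}\mathcal B_{G,\mu_i}$$
is open, and its last stratum is closed in it. Put $U_{-1}=\emptyset$.

Each stratum has even codimension, say $2d_j$, and has homology only in even degrees. By induction, the Thom–Gysin sequences break into short exact sequences
$$0\to H_k(U_{j-1})\to H_k(U_j)\to H_{k-2d_j}(G/G_{\mu_j})\to0. \tag{5}$$
The last map is transverse intersection with the stratum, followed by $(e_G)_*$. Thus the spaces $H_*(U_j)$ form an exhaustive filtration of $H_*(\Omega G)$.

For $x\ne0$, let $j$ be minimal with $x\in H_*(U_j)$, and define $\ell(x)=\langle\mu_j,\lambda\rangle$. Then $F_c=\{0\}\cup\{x:\ell(x)\le c\}$ is a subspace. Since $G/G_\mu$ has total Betti number $|W\mu|$, (5) gives
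$$\dim F_c=\#\{q\in\Lambda:C_q\le c\}. \tag{6}$$

### 4.3. Tautological classes for $L$

Put $\mathcal Y=G\times_L\mathcal B_L$, where $L$ acts by changing the frame. This space classifies $L$-bundles with connection, together with a frame at $\infty$ of the induced $G$-bundle. There is a universal $L$-bundle $\mathcal Q\to\mathcal Y\times S^2$.

The strata $\mathcal Y_\nu=G\times_L\mathcal B_{L,\nu}$ are indexed by the $L$-dominant $\nu\in\Lambda$. The maps $e_L$ induce weak equivalences $e':\mathcal Y_\nu\to G/L_\nu$. Order these strata by $|\nu|$ and argue as for (5). This shows that $\mathcal Y^{\le r}=\bigcup_{|\nu|\le r}\mathcal Y_\nu$ is open and that
$$H^*(\mathcal Y)\to H^*(\mathcal Y^{\le r})\quad\text{is surjective}. \tag{7}$$

For $\beta\in H^*(BL)$ and $v\in H^*(S^2)$, define
$$\Theta(\beta,v)=\int_{S^2}v\cup\beta(\mathcal Q)\in H^*(\mathcal Y).$$

**Lemma 3.** *Let $\mathcal Y'$ be a finite union of components of $\mathcal Y$ whose induced $G$-bundles have the same topological type. Then the classes $\Theta(\beta,v)$ generate the algebra $H^*(\mathcal Y')$.*

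*Proof.* A component of $\mathcal Y$ fibres over $G/L$. Its fibre is a component of $\mathcal B_L\simeq\operatorname{Map}_*(S^2,BL)$. Since $BL$ is rationally a product of even Eilenberg–MacLane spaces, the classes $\Theta(\beta,1)$ generate the cohomology of this fibre.

If $v$ is dual to a point, then $\Theta(\beta,v)$ is the pullback of the corresponding characteristic class of $G\to G/L$. These classes generate $H^*(G/L)$. Leray–Hirsch now proves the assertion for one component.

The components are indexed by $\pi_1(L)$. Those in $\mathcal Y'$ differ by elements of
$$\ker(\pi_1L\to\pi_1G)\cong\pi_2(M),$$
which is torsion-free. They are therefore separated by the degree-zero classes $\Theta(\beta,1)$ with $\beta\in H^2(BL)=\operatorname{Hom}(\pi_1L,\mathbb Q)$. Polynomial interpolation gives the indicator function of each component. ∎

### 4.4. Sections of least area

For a holomorphic $G_{\mathbb C}$-bundle $E$ defined by a connection, the complex structure on the associated $M$-bundle $E/P_\lambda$ is admissible. Isomorphisms of $G_{\mathbb C}$-bundles preserve the coupling class, by its cohomological characterization.

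**Lemma 4.** *If $E$ has type $\nu$, every holomorphic section $u$ of $E/P_\lambda$ satisfies $\tau(u)\ge-\langle\nu,\lambda\rangle$. For $E=E_\nu$, equality holds exactly for the constant sections $u_y$ with $y\in G_\nu\lambda$. In particular, equality implies $(E,u)\cong(E_\nu,u_\lambda)$.*

*Proof.* Consider the loop $\phi_t=\exp(t\nu)$, with Hamiltonian $H=\langle\nu,\cdot\rangle$. Give $X_\phi$ the standard structure that restricts to the invariant complex structure on the fibres. Rescaling the two charts by functions with values in $\exp(i\mathbb R\nu)$ identifies it with $E_\nu/P_\lambda$.

Since $\nu$ and $\lambda$ are dominant, $H$ has maximum $\langle\nu,\lambda\rangle$, attained exactly on $G_\nu\lambda$. The rescaling fixes this set pointwise. The inequality now follows from (3).

Equality in (3) forces $\partial_su=0$, and $H(u)=\max H$ wherever $\chi'<0$. Hence $u$ lies in the maximum set. There $X_H=0$, so $\partial_tu=0$ as well. Conversely, these constant sections are holomorphic and give equality. The subgroup $G_\nu\subset\operatorname{Aut}E_\nu$ permutes them transitively. ∎

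## 5. The nonvanishing theorem

**Proposition 5.** *Let $0\neq x\in H_k(\Omega G)$ be supported on one component of $\Omega G$, and put $c=\ell(x)$. There are classes $a_1,\dots,a_m\in H^*(\mathcal X)$ such that*
$$GW_c(\iota_*x;a_1,\dots,a_m)\ne0 .$$

The proof passes from a section to the Levi bundle of its parabolic reduction, a device also used by Woodward [W].

*Proof.* Let $j$ be minimal with $x\in H_k(U_j)$. Put $\mu=\mu_j$, so that $c=\langle\mu,\lambda\rangle$.

**Step 1. A transverse representative.** Represent a nonzero multiple of $x$ by a smooth map $f:\Gamma\to U_j$. Here $\Gamma$ is closed and stably framed, and the image lies in one component of $\mathcal B_G$. Write $E_b$ for the holomorphic bundle at $b\in\Gamma$.

We may assume that all the Kodaira–Spencer maps
$$\kappa_b:T_b\Gamma\to H^1(\operatorname{ad}E_b)$$
are surjective. By (S2), this says that $f$ is transverse to the strata. To arrange it, use compactness to choose finitely many smooth families of adjoint-valued one-forms whose $(0,1)$-parts span every $H^1(\operatorname{ad}E_b)$ over $\mathbb R$. Add a small generic linear combination to the connections and apply Sard's theorem.

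The set $\Gamma_\mu=f^{-1}(\mathcal B_{G,\mu})$ is a closed oriented submanifold. Put $e=e_G\circ f:\Gamma_\mu\to G/G_\mu$. By (5) and the minimality of $j$, we have $e_*[\Gamma_\mu]\neq0$. Choose $\zeta\in H^*(G/G_\mu)$ of degree $\dim\Gamma_\mu$ with
$$\int_{\Gamma_\mu}e^*\zeta\ne0. \tag{8}$$

**Step 2. The moduli space is regular.** Let $\phi:\Gamma\to\Omega\mathcal H$ be the family of loops determined by $f$. Give $X_{\phi(b)}=E_b/P_\lambda$ its complex structure $J_b$, and put $N=\overline{\mathcal M}_0(\phi,J,c)$. Let $\pi:N\to\Gamma$ be the projection.

Every type $\nu$ occurring in $U_j$ satisfies $\langle\nu,\lambda\rangle\le c$. By Lemma 4, every holomorphic section in the family has $\tau\ge-c$. So no element of $N$ has a bubble. Moreover, if $(b,u)\in N$ and $E_b$ has type $\nu$, then
$$\langle\nu,\lambda\rangle=c,\qquad|\nu|\le|\mu|,\qquad(E_b,u)\cong(E_\nu,u_\lambda). \tag{9}$$
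The middle inequality comes from our ordering of the types.

The section $u$ is a holomorphic reduction $E_P$ of $E_b$ to $P_\lambda$. Its vertical tangent bundle is $\mathcal V=\operatorname{ad}E_b/\operatorname{ad}E_P$. On a curve, the map $H^1(\operatorname{ad}E_b)\to H^1(\mathcal V)$ is surjective. Its composite with $\kappa_b$ is the derivative of the section equation in the $\Gamma$-direction, taken modulo the image of $\bar\partial_{\mathcal V}$.

Thus (GW2) applies. The closed manifold $N$ is oriented by the exact sequence
$$0\to H^0(\mathcal V)\to T_{(b,u)}N\xrightarrow{d\pi}T_b\Gamma\to H^1(\mathcal V)\to0. \tag{10}$$

**Step 3. The map to $\mathcal Y$.** A section $u$ also reduces the underlying $G$-bundle to $L$. Project the connection orthogonally to $\mathfrak l$, and retain the frame of the $G$-bundle at infinity. This defines a smooth map
$$\rho:N\to\mathcal Y .$$
Because $u$ is holomorphic, the $(0,1)$-part of the original connection is $\mathfrak p_\lambda$-valued in local frames of this reduction. The holomorphic $L_{\mathbb C}$-bundle defined by $\rho(b,u)$ is therefore the Levi quotient $E_L$ of $E_P$. By (9), it has the same type $\nu$ as $E_b$. Consequently
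$$\rho(N)\subset\mathcal Y^{\le|\mu|},\qquad N_\mu:=\rho^{-1}(\mathcal Y_\mu)=\pi^{-1}(\Gamma_\mu).$$

We claim that $\rho$ is transverse to $\mathcal Y_\mu$. At a point of $N_\mu$, identify $(E_b,u)$ with $(E_\mu,u_\lambda)$. By (4), $\operatorname{ad}E_P$ is a direct summand of $\operatorname{ad}E_b$. The kernel of $\operatorname{ad}E_P\to\operatorname{ad}E_L$ is
$$\bigoplus_{\alpha(\lambda)<0}\mathcal O(-\alpha(\mu)).$$
All its summands have nonnegative degree, so its $H^1$ vanishes. We obtain natural complex-linear isomorphisms
$$Z:=\ker\big(H^1(\operatorname{ad}E_b)\to H^1(\mathcal V)\big)\ \cong\ H^1(\operatorname{ad}E_P)\ \cong\ H^1(\operatorname{ad}E_L). \tag{11}$$

Along a path in $N$, identify the smooth $L$-reductions with a fixed bundle. The holomorphic structure of $E_b$ then varies by a $\mathfrak p_\lambda$-valued $(0,1)$-form. The Levi component of this form is the variation of the holomorphic structure of $E_L$. Under (11), the derivative of $\rho$ normal to $\mathcal Y_\mu$ is therefore $\kappa_b\circ d\pi$.

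By (10), the image of $d\pi$ is $\kappa_b^{-1}(Z)$. Since $\kappa_b$ is surjective, $\kappa_b\circ d\pi$ maps onto $Z$. This proves the claim. It also gives an exact sequence
$$0\to H^0(\mathcal V)\to TN_\mu\to T\Gamma_\mu\to0. \tag{12}$$

Orient $N_\mu$ using its complex normal space $Z$ in $N$. Recall that $\Gamma_\mu$ is oriented using its complex normal space $H^1(\operatorname{ad}E_b)$, which is an extension of $H^1(\mathcal V)$ by $Z$. Comparison with (10) shows that (12) respects orientations, with $H^0(\mathcal V)$ oriented as a complex vector space.

**Step 4. Identification of $N_\mu$.** As $\lambda$ and $\mu$ are dominant,
$$G/L_\mu=G_{\mathbb C}/(P_\mu\cap P_\lambda)\ \subset\ G_{\mathbb C}/P_\mu\times M .$$
Let $\varpi:G/L_\mu\to G/G_\mu$ be the first projection. Its fibre over $gP_\mu$ is the complex submanifold $g\cdot(G_\mu\lambda)$ of $M$.

For $(b,u)\in N_\mu$, choose an isomorphism $\psi:(E_\mu,u_\lambda)\to(E_b,u)$. Write $\psi_\infty=g\,l\,n$, with $g\in G$, $l\in L_{\mathbb C}$ and $n$ in the unipotent radical of $P_\lambda$. Then $g$ is a frame of the $L$-reduction at infinity. In this frame, the induced isomorphism of Levi bundles has value $l$. Since $n\in P_\mu\cap P_\lambda$, we get
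$$e'\rho(b,u)=gl\,(P_\mu\cap P_\lambda)=\psi_\infty(P_\mu\cap P_\lambda)=\big(e(b),u(\infty)\big).$$

By Lemma 4, evaluation at infinity maps $\pi^{-1}(b)$ bijectively onto $\varpi^{-1}(e(b))$ for every $b\in\Gamma_\mu$. Its derivative is evaluation on $H^0(\mathcal V)$. Now
$$\mathcal V\cong\bigoplus_{\alpha(\lambda)>0}\mathcal O(-\alpha(\mu))$$
has no summand of positive degree, and its trivial summands span the tangent space of $G_\mu\lambda$. So this derivative is a complex-linear isomorphism onto the tangent space of the fibre.

Together with (12), this shows that
$$(\pi,e'\rho):N_\mu\longrightarrow\Gamma_\mu\times_{G/G_\mu}G/L_\mu$$
is an orientation-preserving diffeomorphism.

Choose a homogeneous class $\eta\in H^*(G/L_\mu)$ with integral $1$ over the fibres of $\varpi$. A rational multiple of a power of an ample class will do. By (8),
$$\int_{N_\mu}(e'\rho)^*(\varpi^*\zeta\cup\eta)=\int_{\Gamma_\mu}e^*\zeta\neq0. \tag{13}$$

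**Step 5. The insertions.** The stratum $\mathcal Y_\mu$ is closed in $\mathcal Y^{\le|\mu|}$ and has a complex normal bundle. Push the class $e'^*(\varpi^*\zeta\cup\eta)$ forward to $\mathcal Y^{\le|\mu|}$ by the Gysin map. By (7), the result extends to a class $\theta\in H^*(\mathcal Y)$. Transversality and (13) give
$$\int_N\rho^*\theta\neq0 .$$

The compact set $\rho(N)$ meets finitely many components of $\mathcal Y$, and they all induce the same topological $G$-bundle. By Lemma 3, $\theta$ is a polynomial in the tautological classes on these components. Hence there are $\beta_i\in H^*(BL)$ and $v_i\in H^*(S^2)$ with
$$\int_N\rho^*\prod_{i=1}^m\Theta(\beta_i,v_i)\ne0. \tag{14}$$

By Theorem A, each $\beta_i$ extends to the total space of the universal Hamiltonian $M$-bundle. Pull this extension back to $\mathcal X$, multiply by $v_i$, and call the result $a_i$.

Over $\Gamma\times S^2$, our $M$-bundle is $Q/L$ for a principal $G$-bundle $Q$. The extension of $\beta_i$ restricts there to the characteristic class $\beta_i$ of the $L$-bundle $Q\to Q/L$. The pullback of this $L$-bundle under evaluation $N\times S^2\to Q/L$ is $(\rho\times\mathrm{id})^*\mathcal Q$, by the definition of $\rho$.

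Integrating over the $m$ sphere factors in (GW2) therefore identifies $GW_c(\phi;a_1,\dots,a_m)$ with the integral (14). Since $\phi$ is a stably framed representative of a nonzero multiple of $\iota_*x$, the proposition follows. ∎

## 6. Proof of Theorem B

Let $x\ne0$ be a homogeneous class supported on one component of $\Omega G$. Proposition 5 and Lemma 2 give
$$\iota_*x\neq0,\qquad c^+(\iota_*x)\ge\ell(x). \tag{15}$$

Apply this to $x_q$. Since $L^+=C_q$ on $BS_q$, we find $\ell(x_q)\le C_q$. Thus $F_c$ contains the linearly independent classes $x_q$ with $C_q\le c$. By (6), they form a basis of $F_c$. As this holds for every $c$,
$$\ell\Big(\sum_q a_qx_q\Big)=\max\{C_q:a_q\ne0\}. \tag{16}$$

Next, $F_0$ is spanned by the class of the constant loop. The class of a point in any other component of $\Omega G$ therefore has $\ell>0$. By (15), such a point cannot map to the component of the constant loop in $\Omega\mathcal H$. So $\pi_1(G)\to\pi_1(\mathcal H)$ is injective, which recovers a theorem of McDuff and Tolman [MT2].

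Now let $x=\sum a_qx_q\in H_k(\Omega G)$ be any nonzero class. Write it as a sum of nonzero classes $x^{(i)}$ supported on distinct components. Their images are nonzero and lie in distinct components of $\Omega\mathcal H$, so $\iota_*x\ne0$. Any cycle representing $\iota_*x$ restricts on these components to cycles representing the $\iota_*x^{(i)}$. By (15) and (16),
$$c^+(\iota_*x)\ \ge\ \max_i\ell(x^{(i)})=\max\{C_q:a_q\ne0\}.$$
The cycle $\sum a_q\,BS_q$ attains this value. ∎
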